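\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\mathbf{Lip}\,}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ups}{\upsilon}

\title{\uppercase{Radial derivatives and convergence of Lipschitz functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Honda's theorem on the convergence of differentials of Lipschitz functions along manifolds with Ricci curvature bounded below. The only geometric input is Bishop's inequality in polar coordinates. The same argument yields the parallelogram law on the limit space and the convergence of harmonic functions.
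\end{abstract}

\tableofcontents

\section{Introduction}

Let $(Y,y,\ups)$ be the pointed measured Gromov-Hausdorff limit of a sequence $(M_i,m_i,\ups_i)$, where $M_i$ is a complete connected Riemannian manifold of dimension $n\ge2$, $\mathrm{Ric}_{M_i}\ge-(n-1)$ and $\ups_i=\mathrm{vol}/\mathrm{vol}\,B_1(m_i)$. Collapse is allowed. Given $R>0$, we consider functions $f_i,g_i$ on $B_R(m_i)$ with uniformly bounded Lipschitz constants, and Lipschitz functions $f,g$ on $B_R(y)$. We write $f_i\to f$ on $B_R(y)$ if $f_i(w_i)\to f(w)$ whenever $w_i\to w\in B_R(y)$. The distance function from $z$ is denoted by $r_z$, and $\fint$ denotes an average.

Cheeger \cite{Ch} and Cheeger-Colding \cite{CC3} constructed differentials of Lipschitz functions on $Y$ and an inner product between them. In terms of the pointwise Lipschitz constant, these satisfy almost everywhere
\begin{equation}\label{inner}
|df|=\Lip f,\qquad 4\langle df,dg\rangle=\Lip(f+g)^2-\Lip(f-g)^2.
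\end{equation}
The reader may take \eqref{inner} as a definition. Honda introduced the following notion in \cite[Definitions 1.1 and 4.18]{Ho}. (We use the numbering of the May 2010 arXiv version.)

\begin{definition}[Convergence of differentials]\label{def}
We write \textit{$df_i\to df$ at $w$} if, for all $w_i\to w$ and $z_i\to z\in Y$,
\begin{gather}
\lim_{t\to0}\limsup_{i\to\infty}\left|\fint_{B_t(w_i)}\langle dr_{z_i},df_i\rangle\,d\ups_i-\fint_{B_t(w)}\langle dr_z,df\rangle\,d\ups\right|=0,\tag{R}\label{R}\\
\limsup_{t\to0}\left(\limsup_{i\to\infty}\fint_{B_t(w_i)}|df_i|^2\,d\ups_i-\fint_{B_t(w)}|df|^2\,d\ups\right)\le0.\tag{E}\label{E}
\end{gather}
The notation $(f_i,df_i)\to(f,df)$ on $B_R(y)$ means that $f_i\to f$ on $B_R(y)$ and that $df_i\to df$ at each point of $B_R(y)$.
\end{definition}

Our purpose is to give an elementary proof of the main theorem about this notion.

\begin{theorem}[{Honda, \cite[Theorem 1.2]{Ho}}]\label{main}
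Suppose that $(f_i,df_i)\to(f,df)$ and $(g_i,dg_i)\to(g,dg)$ on $B_R(y)$. If continuous functions $F_i$ on $\mathbf R$ converge locally uniformly to $F$, then
\[
\lim_{i\to\infty}\int_{B_R(m_i)}F_i(\langle df_i,dg_i\rangle)\,d\ups_i=\int_{B_R(y)}F(\langle df,dg\rangle)\,d\ups.
\]
If moreover $f=g$, then
\[
\lim_{i\to\infty}\fint_{B_R(m_i)}F_i(|df_i-dg_i|)\,d\ups_i=F(0).
\]
\end{theorem}

See subsection 4.1 for the proof. We also prove the finer version \cite[Theorem 4.20]{Ho}, which holds on an arbitrary Borel set and does not assume that the functions themselves converge (Theorem \ref{local}). The same method gives the companion result for harmonic functions (see subsection 4.3).

\begin{theorem}[{Honda, \cite[Theorem 1.3 and Corollary 4.37]{Ho}}]\label{harmonic}
Suppose that each $f_i$ is harmonic and that $f_i\to f$ on $B_R(y)$. Then $(f_i,df_i)\to(f,df)$ on $B_R(y)$. Moreover $f$ is harmonic: $\int\langle df,dk\rangle\,d\ups=0$ for every Lipschitz function $k$ with compact support in $B_R(y)$.
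\end{theorem}

The harmonicity of the limit is due to Ding \cite{Di}.

We recall the earlier proofs. In \cite{Ho}, almost all of $Y$ is covered by charts made of distance functions, and the angles between these functions are controlled by the splitting theorem and by Hessian estimates for harmonic approximations. A second proof starts from the Mosco convergence of Cheeger energies, which Gigli-Mondino-Savar\'e \cite[Theorem 6.8]{GMS} obtained by way of the slope of the entropy on the Wasserstein space. It was localized, using derivations and the heat flow, by Ambrosio-Stra-Trevisan \cite{AST} and Ambrosio-Honda \cite[Theorem 5.7]{AH1}, \cite[Section 4]{AH2}. More recently, Nobili-Renzi-Vitillaro \cite{NRV} proved the lower semicontinuity of the energy from the description of Sobolev functions by test plans and from polygonal interpolation in the Wasserstein space; see also \cite{ANRV}. These later works treat Sobolev functions on nonsmooth spaces, a generality which we do not seek.

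As in the second proof, the central point for us is the inequality
\begin{equation}\label{lscintro}
\Lip f\le a\quad\text{a.e., whenever $f_i\to f$ and $|df_i|$ converges weakly to $a$.}
\end{equation}
This inequality is known \cite{AH1,AH2}. The convexity arguments which lead from it to convergence of inner products are standard and appear in those papers, and the idea of deducing the parallelogram law from semicontinuity appears in \cite[Theorem 7.2]{GMS}.

What we contribute is a direct proof of \eqref{lscintro}, in a stronger form involving only radial derivatives (Theorem \ref{key}). As in the blow-up method of Fonseca-M\"uller \cite{FM}, we work at a Lebesgue point $x$ of $a$. We consider the amount by which $f_i$ exceeds a cone of slope $a(x)$. This excess converges uniformly, so it can be used as a test function against the radial derivative of $f_i$, which converges only weakly. One integration by parts along the geodesics from the vertex then shows that the excess is negligible. The proof uses no splitting theorem, rectifiability, Poincar\'e inequality, heat flow, optimal transport or theory of Sobolev spaces.

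The paper is arranged as follows. Section 2 fixes the notation and collects elementary facts about weak limits. Section 3 proves \eqref{lscintro}. It also reproves that \eqref{inner} is an inner product, so that nothing depends on the structure theory of $Y$. Section 4 deduces the convergence theorems. The rectifiability theorems of \cite{Ho}, and its applications to asymptotic cones and Laplacian comparison, are not discussed here.

\section{Preliminaries}

This section contains the standard material which we need.

\subsection{Gromov-Hausdorff convergence and Lipschitz functions}

As usual (see \cite[Section 1]{CC1} and \cite[Section 3]{GMS}), we realize the convergence inside a proper metric space $Z$ which contains $Y$ and all $M_i$ isometrically. Balls are taken in $Z$, and $x_i\to x$ always means that $x_i\in M_i$ converges in $Z$ to $x\in Y$. Every $x\in Y$ is such a limit, and
\[
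\int\phi\,d\ups_i\to\int\phi\,d\ups,\qquad \ups_i(B_t(x_i))\to\ups(B_t(x))>0
\]
for all $\phi\in C_c(Z)$, $x_i\to x$ and $t>0$. The space $Y$ is geodesic. By the Bishop-Gromov inequality, for $0<\delta\le1$ there is $\kappa(n,\delta)>0$ such that
\begin{equation}\label{doubling}
\ups(B_{\delta t}(z))\ge\kappa(n,\delta)\,\ups(B_t(x))\qquad(x,z\in Y,\ r_x(z)<t\le1).
\end{equation}
Hence the Lebesgue differentiation theorem holds on $Y$. Also, every finite Borel measure $\nu$ on $Y$ satisfies $\nu(B_t(x))=O(\ups(B_t(x)))$ as $t\to0$ for $\ups$-a.e.\ $x$, by the weak type maximal inequality. See \cite[Chapters 1 and 2]{He}.

We write $\LIP f$ for the Lipschitz constant of $f$, and put
\[
\Lip f(x)=\limsup_{Y\ni z\to x}\frac{|f(z)-f(x)|}{r_x(z)}\qquad(x\in Y),
\]
with $\Lip f=0$ if $Y$ is a point. For each $x$ this is a seminorm in $f$. If $x$ is a density point of a Borel set $K\subset Y$, then \eqref{doubling} gives $\mathrm{dist}(z,K)=o(r_x(z))$ as $z\to x$ in $Y$. Therefore, for Lipschitz functions $f$ and $h$,
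\begin{equation}\label{locality}
\Lip(f-h)=0\quad\text{a.e.\ on }\{f=h\}.
\end{equation}

We extend every Lipschitz function to $Z$ with the same Lipschitz constant, by McShane's formula. A \textit{Lipschitz sequence} is a sequence of functions $f_i$ on $Z$ with $\sup_i\LIP f_i<\infty$. For such a sequence, the convergence $f_i\to f$ defined in the introduction is pointwise convergence on $Y\cap B_R(y)$. We denote the differential of $h|_{M_i}$ by $d_ih$, and write simply $d$ when the function carries the index $i$.

\subsection{Weak and strong limits}

Let $a_i$ be Borel functions on $M_i$ with $|a_i|\le C$, and let $a\in L^\infty(Y)$. We write $a_i\wto a$ if $\int\phi a_i\,d\ups_i\to\int\phi a\,d\ups$ for all $\phi\in C_c(Z)$. We call $a$ \textit{a weak limit} of $a_i$ if this holds along some subsequence. Since $-C\ups_i\le a_i\ups_i\le C\ups_i$, every subsequence has a weak limit, and it is bounded by $C$.

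Weak convergence preserves linear combinations and inequalities. Applying this to $2ca_i-c^2\le a_i^2$ for all rational $c$, we see that
\begin{equation}\label{jensen}
a_i\wto a\ \text{ and }\ a_i^2\wto b\quad\text{imply}\quad a^2\le b\ \text{ a.e.}
\end{equation}
If $a_i\wto a$, $x_i\to x$, and continuous functions $\phi_i$ converge to $\phi$ locally uniformly on $Z$, then
\begin{equation}\label{balls}
\int_{B_t(x_i)}\phi_ia_i\,d\ups_i\to\int_{B_t(x)}\phi a\,d\ups.
\end{equation}
Indeed, replace the indicators of the balls by $\chi\in C_c(B_t(x))$ with $0\le\chi\le1$. In the limit the error is at most a constant times $\ups(B_t(x))-\int\chi\,d\ups$, which can be made arbitrarily small.

\begin{lemma}\label{averages}
For a Borel set $A\subset Y$, the following are equivalent:
\begin{enumerate}
\item Every weak limit of $a_i$ is at most $a$ a.e.\ on $A$.
\item For a.e.\ $w\in A$ and every $w_i\to w$,
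\[
\limsup_{t\to0}\limsup_{i\to\infty}\fint_{B_t(w_i)}a_i\,d\ups_i\le a(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{balls}, the inner $\limsup$ is the supremum of $\fint_{B_t(w)}b\,d\ups$ over all weak limits $b$. If (2) holds, apply the differentiation theorem to each $b$. If (1) holds, apply it to the single function $a1_A+C1_{Y\setminus A}$, which dominates every $b$.
\end{proof}

\begin{definition}\label{strongdef}
We say that $a_i\to a$ \textit{strongly on $A$} if, for a.e.\ $w\in A$ and every $w_i\to w$,
\[
\lim_{t\to0}\limsup_{i\to\infty}\fint_{B_t(w_i)}|a_i-a(w)|\,d\ups_i=0.
\]
\end{definition}

At a Lebesgue point $w$ of $a$, this condition is the \textit{infinitesimal constant convergence property} of \cite[Definition 4.1]{Ho}.

\begin{lemma}\label{strong}
For uniformly bounded sequences, the following hold:
\begin{enumerate}
\item Suppose that $a_i^j\to a^j$ strongly on $A$ for $1\le j\le k$, and that continuous functions $F_i$ converge to $F$ locally uniformly on $\mathbf R^k$. Then $F_i(a_i^1,\dots,a_i^k)\to F(a^1,\dots,a^k)$ strongly on $A$.
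\item We have $a_i\to a$ strongly on $A$ if and only if every weak limit of $a_i$ equals $a$, and every weak limit of $a_i^2$ equals $a^2$, a.e.\ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\epsilon>0$ and a bounded subset of $\mathbf R^k$, there is $C_\epsilon$ such that $|F_i(s)-F(s')|\le\epsilon+C_\epsilon|s-s'|$ on that subset for all large $i$. Now take averages.

(2) The condition is necessary by (1) and by Lemma \ref{averages} for $\pm a_i$ and $\pm a_i^2$. Conversely, suppose that it holds. Expanding the square and using Lemma \ref{averages} for $\pm a_i$ and $a_i^2$, we get
\[
\limsup_{t\to0}\limsup_{i\to\infty}\fint_{B_t(w_i)}(a_i-a(w))^2\,d\ups_i\le a(w)^2-2a(w)^2+a(w)^2=0
\]
for a.e.\ $w\in A$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Riemannian manifolds}

Apart from \eqref{doubling}, curvature enters only through the following form of the Laplacian comparison theorem. Put $\sigma(s)=(\sinh s)^{1-n}$.

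\begin{lemma}\label{bishop}
Let $p\in M_i$, and let $v\ge0$ be a Lipschitz function with compact support in $M_i\setminus\{p\}$. Then
\[
\int\langle dr_p,dv\rangle\,\sigma(r_p)\,d\ups_i\ge0.
\]
\end{lemma}

\begin{proof}
Polar coordinates $(s,\theta)$ at $p$, with $s$ less than the cut distance $\ell(\theta)$, cover almost all of $M_i$. Write $d\ups_i=J\,ds\,d\theta$. Bishop's inequality \cite[Section III.4]{Cha} states that $\sigma J$ is nonincreasing in $s$. Hence, for $T<\ell(\theta)$,
\[
\int_0^T(\partial_sv)\,\sigma J\,ds=(v\sigma J)(T,\theta)-\int_0^Tv\,\partial_s(\sigma J)\,ds\ge0.
\]
Let $T\to\ell(\theta)$ and integrate in $\theta$.
\end{proof}

\section{Lipschitz constants on limit spaces}

In this section we estimate $\Lip f$ on $Y$ by quantities computed on the manifolds. No differentiable structure on $Y$ is used.

\subsection{Estimate by radial derivatives}

The following theorem is the main step of the paper.

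\begin{theorem}[Radial estimate]\label{key}
Let a Lipschitz sequence $f_i$ converge to $f$ locally uniformly on $Z$, and let $G\in L^\infty(Y)$. Suppose that, for every $x_i\to x\in Y$, every weak limit $q$ of $\langle dr_{x_i},df_i\rangle$ satisfies $|q|\le G$ a.e. Then $\Lip f\le G$ a.e.
\end{theorem}

\begin{proof}
Let $x$ be a Lebesgue point of $G$, put $c=G(x)$, and choose $x_i\to x$. Subtracting constants and passing to a subsequence, we may assume that $f_i(x_i)=f(x)=0$ and that $q_i=\langle dr_{x_i},df_i\rangle\wto q$. Choose $L\ge1$ such that all $f_i-cr_{x_i}$ are $L$-Lipschitz. Fix $0<\epsilon<1/2$ and put $\delta=\epsilon/L$. For $0<t<1$ define
\[
u_i=(f_i-cr_{x_i}-\epsilon t)_+,\qquad u=(f-cr_x-\epsilon t)_+.
\]
These functions are $L$-Lipschitz, and vanish on $B_{\delta t}(x_i)$ and $B_{\delta t}(x)$ respectively.

We apply Lemma \ref{bishop} to $v=(t-r_{x_i})_+u_i^2$. Almost everywhere on $M_i\cap B_t(x_i)$,
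\[
\langle dr_{x_i},dv\rangle=-u_i^2+2(t-r_{x_i})u_i(q_i-c).
\]
Since $\sigma$ is decreasing, we obtain
\[
\sigma(t)\int_{B_t(x_i)}u_i^2\,d\ups_i\le2\int_{B_t(x_i)}(t-r_{x_i})\,u_i\,\sigma(r_{x_i})\,(q_i-c)\,d\ups_i.
\]
Because $u_i$ vanishes on $B_{\delta t}(x_i)$, the factor in front of $q_i-c$ is continuous and converges locally uniformly. On $B_t(x)$ its limit lies between $0$ and $Lt^2\sigma(\delta t)$. We let $i\to\infty$ by \eqref{balls}, and then use $q-c\le|G-c|$ and $\sigma(\delta t)\le(2/\delta)^{n-1}\sigma(t)$. This gives
\begin{equation}\label{excess}
\frac1{t^2}\fint_{B_t(x)}u^2\,d\ups\le2L\left(\frac2\delta\right)^{n-1}\fint_{B_t(x)}|G-c|\,d\ups.
\end{equation}
The right side tends to $0$ as $t\to0$.

Suppose that some $z\in Y$ with $r_x(z)=t/2$ satisfies $f(z)\ge(c+6\epsilon)r_x(z)$. Then $u(z)\ge2\epsilon t$, so $u\ge\epsilon t$ on $B_{\delta t}(z)\subset B_t(x)$. By \eqref{doubling}, the left side of \eqref{excess} is at least $\kappa(n,\delta)\epsilon^2$, which is impossible for small $t$. Thus $f\le(c+6\epsilon)r_x$ near $x$ in $Y$. The same argument applies to $-f$. Letting $\epsilon\to0$, we get $\Lip f(x)\le c$.
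\end{proof}

\begin{corollary}[Lower semicontinuity]\label{lsc}
Let a Lipschitz sequence $f_i$ converge to a Lipschitz function $f$ pointwise on a Borel set $A\subset Y$. If $a$ is a weak limit of $|df_i|$ and $b$ is a weak limit of $|df_i|^2$, then
\[
\Lip f\le a\quad\text{and}\quad(\Lip f)^2\le b\quad\text{a.e.\ on }A.
\]
\end{corollary}

\begin{proof}
We may assume $A\ne\emptyset$. By the Arzel\`a-Ascoli theorem, there is a subsequence along which $|df_i|\wto a$ and $f_i$ converges locally uniformly to some $\tilde f$. Since $\pm\langle dr_{x_i},df_i\rangle\le|df_i|$, Theorem \ref{key} gives $\Lip\tilde f\le a$ a.e. By \eqref{locality}, $\Lip f=\Lip\tilde f$ a.e.\ on $A$. The second inequality follows from the first and \eqref{jensen}.
\end{proof}

\subsection{The parallelogram law}

Our aim here is to recover from Corollary \ref{lsc} the fact, due to Cheeger-Colding \cite[Section 6]{CC3}, that \eqref{inner} is an inner product. We use a decomposition familiar from the proof of Stepanov's theorem.

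\begin{lemma}\label{tangent}
For each Lipschitz function $f$ on $Y$ there is a countable family $\mathcal H_f$ of Lipschitz functions on $Z$ with the following property. For a.e.\ $x\in Y$ and every $c>\Lip f(x)$, some $h\in\mathcal H_f$ satisfies
\[
\LIP h\le c,\qquad h(x)=f(x),\qquad\Lip(f-h)(x)=0.
\]
\end{lemma}

\begin{proof}
For rational $c>0$, the set $\{\Lip f<c\}$ is covered by the closed sets
\[
\{x\in Y;\ |f-f(x)|\le cr_x\text{ on }Y\cap B_{1/j}(x)\},\qquad j\in\mathbf N.
\]
Divide each of them into countably many Borel sets $K$ of diameter less than $1/j$. Then $f|_K$ is $c$-Lipschitz. Let $\mathcal H_f$ consist of one $c$-Lipschitz extension of each $f|_K$, and use \eqref{locality}.
\end{proof}

\begin{proposition}\label{parallelogram}
Any two Lipschitz functions $f,g$ on $Y$ satisfy
\[
\Lip(f+g)^2+\Lip(f-g)^2=2(\Lip f)^2+2(\Lip g)^2\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
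For $h\in\mathcal H_f$ and $k\in\mathcal H_g$, the parallelogram law on $M_i$ gives
\[
|d_i(h+k)|^2+|d_i(h-k)|^2\le2(\LIP h)^2+2(\LIP k)^2.
\]
By Corollary \ref{lsc} for the constant sequences $h\pm k$, the same bound holds for $\Lip(h+k)^2+\Lip(h-k)^2$ a.e.\ on $Y$. There are only countably many pairs $(h,k)$, so Lemma \ref{tangent} gives the inequality $\le$ in the statement. Applying this inequality to $f+g$ and $f-g$ gives the reverse one.
\end{proof}

Consider the span of finitely many Lipschitz functions. For a.e.\ $x$, the seminorm $\Lip(\cdot)(x)$ satisfies the parallelogram law on their rational combinations, and hence on the whole span. By the Jordan-von Neumann theorem, $\langle df,dg\rangle$ in \eqref{inner} is therefore symmetric and bilinear up to null sets.

\section{Convergence of differentials of Lipschitz functions}

We now prove the theorems stated in the introduction. In this section $f_i,g_i$ are Lipschitz sequences, $f,g$ are Lipschitz functions, $L$ bounds all their Lipschitz constants, and $A\subset Y$ is a Borel set. By Lemma \ref{averages} and the differentiation theorem, \eqref{E} holds at a.e.\ $w\in A$ if and only if
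\begin{equation}\label{Eweak}
\text{every weak limit of $|df_i|^2$ is at most $|df|^2$ a.e.\ on $A$.}
\end{equation}

\subsection{Convergence of inner products}

When the functions converge, condition \eqref{E} alone is enough.

\begin{theorem}\label{products}
Suppose that $f_i\to f$ and $g_i\to g$ pointwise on $A$, and that both sequences satisfy \eqref{E} a.e.\ on $A$. Then
\[
|d(f_i\pm g_i)|\to|d(f\pm g)|\quad\text{and}\quad\langle df_i,dg_i\rangle\to\langle df,dg\rangle\quad\text{strongly on }A.
\]
\end{theorem}

\begin{proof}
Every subsequence has a further subsequence along which $|df_i|^2$ and $|dg_i|^2$ converge weakly, and
\[
|d(f_i\pm g_i)|\wto a_\pm,\qquad|d(f_i\pm g_i)|^2\wto b_\pm.
\]
Almost everywhere on $A$, Corollary \ref{lsc} and \eqref{jensen} give
\[
|d(f\pm g)|^2\le a_\pm^2\le b_\pm.
\]
On the other hand, the parallelogram law on $M_i$, \eqref{Eweak} and Proposition \ref{parallelogram} give
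\[
b_++b_-\le2|df|^2+2|dg|^2=|d(f+g)|^2+|d(f-g)|^2.
\]
So $a_\pm=|d(f\pm g)|$ and $b_\pm=|d(f\pm g)|^2$ a.e.\ on $A$. The first assertion follows from Lemma \ref{strong} (2). The second follows by polarization and Lemma \ref{strong} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A=Y\cap B_R(y)$. By Theorem \ref{products} and Lemma \ref{strong}, every weak limit of $F_i(\langle df_i,dg_i\rangle)$ equals $F(\langle df,dg\rangle)$ a.e.\ on $A$. Likewise every weak limit of $F_i(|df_i-dg_i|)$ equals $F(|d(f-g)|)$ a.e.\ on $A$. Both assertions follow from \eqref{balls}.
\end{proof}

\subsection{The radial condition}

We next show that \eqref{R} can replace the convergence of the functions. First we note what remains of Theorem \ref{products} when only one sequence satisfies \eqref{E}.

\begin{proposition}\label{pairing}
Suppose that $f_i\to f$ and $g_i\to g$ pointwise on $A$, and that $f_i$ satisfies \eqref{Eweak}. Then every weak limit $q$ of $\langle df_i,dg_i\rangle$ equals $\langle df,dg\rangle$ a.e.\ on $A$.
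\end{proposition}

\begin{proof}
For rational $s$ we have $|d(f_i+sg_i)|^2\le|df_i|^2+2s\langle df_i,dg_i\rangle+s^2L^2$. By Corollary \ref{lsc} and \eqref{Eweak}, a.e.\ on $A$,
\[
|df|^2+2s\langle df,dg\rangle\le|d(f+sg)|^2\le|df|^2+2sq+s^2L^2.
\]
Cancel $|df|^2$, divide by $s$, and let $s\to0$ from both sides.
\end{proof}

\begin{theorem}[{Honda, \cite[Theorem 4.20]{Ho}}]\label{local}
If $df_i\to df$ and $dg_i\to dg$ at a.e.\ point of $A$, then $\langle df_i,dg_i\rangle\to\langle df,dg\rangle$ strongly on $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{strong} (2), it suffices that every subsequence have a further subsequence for which the conclusion holds. After subtracting constants, we may thus assume that $f_i\to\tilde f$ and $g_i\to\tilde g$ locally uniformly on $Z$. We claim that
\begin{equation}\label{same}
\Lip(\tilde f-f)=\Lip(\tilde g-g)=0\quad\text{a.e.\ on }A.
\end{equation}
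Granted this, replacing $f,g$ by $\tilde f,\tilde g$ changes neither \eqref{Eweak} nor the conclusion, and Theorem \ref{products} applies.

If $Y$ is a point, \eqref{same} is trivial. Otherwise $\Lip r_z=1$ for every $z\in Y$, because $Y$ is geodesic. So for $z_i\to z$ the sequence $r_{z_i}\to r_z$ satisfies \eqref{Eweak} on $Y$, and Proposition \ref{pairing} gives
\[
\langle dr_{z_i},d_if\rangle\wto\langle dr_z,df\rangle.
\]
By \eqref{R} and Lemma \ref{averages}, every weak limit of $\langle dr_{z_i},df_i\rangle$ also equals $\langle dr_z,df\rangle$ a.e.\ on $A$. Hence every weak limit of $\langle dr_{z_i},d_i(f_i-f)\rangle$ vanishes a.e.\ on $A$. Theorem \ref{key}, applied to $f_i-f$ with $G=2L\,1_{Y\setminus A}$, gives \eqref{same} for $f$. The proof for $g$ is the same.
\end{proof}

\subsection{Convergence of harmonic functions}

We finish with a sufficient condition for the convergence of differentials. It contains \cite[Corollary 4.35]{Ho}, where the Laplacians are bounded in $L^2$. Condition \eqref{E} under the present hypothesis is \cite[Proposition 4.33]{Ho}.

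\begin{theorem}\label{laplacian}
Suppose that $f_i$ is of class $C^2$ on $M_i\cap B_R(m_i)$, that $f_i\to f$ on $B_R(y)$, and that
\[
\sup_i\int_{B_R(m_i)}|\Delta f_i|\,d\ups_i<\infty.
\]
Then $(f_i,df_i)\to(f,df)$ on $B_R(y)$.
\end{theorem}

\begin{proof}
We first prove \eqref{Eweak} for $A=Y\cap B_R(y)$. Suppose that $|df_i|^2\wto b$ along a subsequence. We may also assume that the measures $|\Delta f_i|\ups_i$, restricted to $B_R(m_i)$, converge weakly to a finite measure $\nu$ on $Y$. Almost every $x\in A$ is a Lebesgue point of $b$ at which $\nu(B_t(x))=O(\ups(B_t(x)))$ and Lemma \ref{tangent} holds. Fix such an $x$, a number $c>|df|(x)$ and a corresponding $h\in\mathcal H_f$. Then
\[
\eta(t)=\sup_{Y\cap B_t(x)}|f-h|=o(t).
\]

Let $x_i\to x$ and $t<R-r_y(x)$, and put $\phi_i=(1-r_{x_i}/t)_+$ and $\phi=(1-r_x/t)_+$. On $M_i$ we have $|df_i|^2-c^2\le2\langle df_i,d_i(f_i-h)\rangle$ a.e. We multiply by $\phi_i$ and integrate by parts. For large $i$ this gives
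\[
\int\phi_i(|df_i|^2-c^2)\,d\ups_i\le2\int_{B_t(x_i)}|f_i-h|\left(\phi_i|\Delta f_i|+\frac Lt\right)d\ups_i.
\]
Letting $i\to\infty$, we obtain
\[
\int\phi\,(b-c^2)\,d\ups\le2\eta(t)\left(\nu(B_t(x))+\frac Lt\,\ups(B_t(x))\right)=o(\ups(B_t(x)))
\]
as $t\to0$. Since $\int\phi\,d\ups\ge\frac12\kappa(n,\frac12)\ups(B_t(x))$ and $x$ is a Lebesgue point of $b$, it follows that $b(x)\le c^2$. This proves \eqref{Eweak}.

By Proposition \ref{pairing}, for $z_i\to z$ every weak limit of $\langle dr_{z_i},df_i\rangle$ equals $\langle dr_z,df\rangle$ a.e.\ on $A$. Applying \eqref{balls} on the balls $B_t(w)\subset B_R(y)$, we get \eqref{R} and \eqref{E} at every $w\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
The first assertion is a case of Theorem \ref{laplacian}. For the second, extend $k$ to $Z$ and multiply it by a Lipschitz cutoff equal to $1$ on its original support, so that the extension has compact support in $B_R(y)$. Then $\int_{B_R(m_i)}\langle df_i,d_ik\rangle\,d\ups_i=0$ for large $i$. By Proposition \ref{pairing} and \eqref{balls}, these integrals converge to $\int\langle df,dk\rangle\,d\ups$.
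\end{proof}

\begin{remark}
The equation just proved says that $f$ minimizes the energy under compactly supported Lipschitz perturbations. This agrees with the definition of harmonicity by Sobolev perturbations, because Lipschitz functions are dense in the Sobolev space of $Y$ \cite[Section 4]{Ch}.
\end{remark}

\end{document}
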